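\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\Kz}{\mathbb K}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Nz}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Split exactness and the product in $KK$]{Split exactness and the product in $KK$ with extra structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cuntz and Gabe on the product and the universal property in the $qA$ picture of $KK$-theory. The ordinary, ideal related, nuclear and equivariant cases all follow from one direct proof of split exactness.
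\end{abstract}

\maketitle

\section{Introduction}

Most applications of Kasparov's $KK$-theory depend on its product, which is also the hardest part of the theory to set up. In Cuntz's picture \cite{Cu83,Cu87} an element of $KK(A,B)$ is a homotopy class of homomorphisms $qA\to\cK\otimes B$. Cuntz and Gabe \cite{CG} extended this picture to ideal related $KK$-theory \cite{Ki}, to $KK^{nuc}$ \cite{Sk88} and to $KK^G$ \cite{Ka}. Their main result is that, for separable $A$, there is a bilinear and associative product
\[
KK(A,B)\times KK(B,C)\to KK(A,C)
\]
in the ordinary, ideal related and equivariant theories, and likewise for $KK^{nuc}$ multiplied on either side by $KK$. They also show that the ideal related and equivariant theories are universal among homotopy invariant, stable and split exact functors. We give a simpler proof of these statements; see Theorems \ref{product} and \ref{universal} and Corollaries \ref{corX}, \ref{cornuc} and \ref{corG}.

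The construction by Kasparov modules uses connections and the technical theorem \cite{Sk84,HiT}. The one in \cite{Cu87,CG}, followed also in \cite{DJ}, builds a map $\varphi_A\colon qA\to M_2(q^2A)$ and proves that it is a stable homotopy equivalence. For $KK^{nuc}$, Cuntz and Gabe add a study of nuclear linear maps, a second formula for the product and a second proof of associativity. Grensing's short construction \cite{Gr} needs a nuclearity hypothesis. In Bunke's approach by localization \cite{Bu} the product is automatic, but the identification of the groups with $[qA,\cK\otimes B]$ uses Cuntz's theorem on $\varphi_A$.

Our first simplification is to prove split exactness before the product, instead of deducing it afterwards. One homotopy shows that if two homomorphisms $qA\to E$ agree modulo an ideal $J$, then their difference comes from $J$. Applied to a split extension and to its mapping cone, this shows that $KK(A,\cdot)$ is split exact. It follows that each class $qA\to B$ lifts uniquely to a class $qA\to qB$. The product is composition with this lift, and it is associative because the lift is unique. Neither $q^2A$ nor $\varphi_A$ is needed.

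The second simplification is to regard nuclearity as a condition on ideals: a nuclear map annihilates the kernel of $A\otimes_{\max}D\to A\otimes_{\min}D$. If algebras are equipped with ideals in such tensor products, then $KK^{nuc}(A,B)$ becomes a morphism group in a single category which also contains $KK$. Its products then need no separate proof. The only analytic theorem we quote for the construction is the existence of quasicentral approximate units.

Several ingredients are not new. Exponentiating a lift of the flip matrix is the device by which $\varphi_A$ is defined in \cite{Cu87,CG}. The series that gives our lift is modelled on those in \cite{HiT}, \cite[1.1.26]{JT} and \cite[Proposition 2.2]{CG}. The way it is made $G$-invariant is taken from Meyer \cite{Me} and \cite{CG}. That the product can be seen as composition of maps between the algebras $\cK\otimes qA$ was observed by Skandalis \cite{Sk91}. The idea of describing classes of completely positive maps by ideals in maximal tensor products goes back, as far as we know, to Kirchberg's work on operator convex cones.

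\section{Preliminaries}\label{prelim}

Homomorphisms are $*$-homomorphisms, ideals are closed and two-sided, and $\otimes$ is the maximal tensor product. Recall that $\otimes$ is exact. We fix a second countable locally compact group $G$ (for $\sigma$-compact groups see Remark \ref{sigma}) and a family of C*-algebras $(D_\lambda)_{\lambda\in\Lambda}$. For ordinary $KK$-theory, take $G$ trivial and $\Lambda$ empty.

Let $QA=A\star A$, with inclusions $\iota,\bar\iota$ and with the automorphism $\tau$ that exchanges them. The kernel $qA$ of $\id\star\id\colon QA\to A$ is the ideal generated by the elements $qx=\iota(x)-\bar\iota(x)$. We write $q(\phi,\psi)$ for the restriction of $\phi\star\psi$ to $qA$, and $\pi_A=q(\id,0)\colon qA\to A$.

\subsection{Marked algebras}

\begin{definition}
A \emph{marking} of a C*-algebra $A$ is a family of ideals $A_\lambda\subset A\otimes D_\lambda$. A homomorphism $f\colon A\to B$ is \emph{marked} if $f\otimes\id$ maps $A_\lambda$ into $B_\lambda$ for all $\lambda$. An \emph{object} is a $G$-C*-algebra with a marking. A \emph{morphism} is an equivariant marked homomorphism.
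\end{definition}

We often write $f$ for $f\otimes\id$. Conjugation by a unitary multiplier preserves every marking. The following markings will be understood.
\begin{itemize}
\item A subalgebra $B\subset A$ is marked by the preimages of the $A_\lambda$ in $B\otimes D_\lambda$. So a homomorphism into $B$ is marked exactly when it is marked as a map into $A$.
\item $A\oplus B$ is marked by $A_\lambda\oplus B_\lambda$. For nuclear $N$, the algebra $N\otimes A$ is marked by $N\otimes A_\lambda$. This is compatible with passing to subalgebras of $A$, since $N\otimes\cdot$ preserves kernels.
\item The multiplier algebra $\cM(A)$ is marked by the ideals
\[
\{m\in\cM(A)\otimes D_\lambda: m(A\otimes D_\lambda)\subset A_\lambda\}.
\]
They induce the given marking on $A$.
\item $QA$ is marked by the ideals generated by $\iota(A_\lambda)\cup\bar\iota(A_\lambda)$, so that $\phi\star\psi$ is marked if $\phi$ and $\psi$ are. We mark $qA$ as a subalgebra.
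\end{itemize}
A homotopy is a morphism into $C[0,1]\otimes B$, or equivalently a point-norm continuous path of morphisms. We write $[A,B]$ for the set of homotopy classes.

\begin{lemma}\label{mark}
\textup{(a)} A homomorphism $f\colon qA\to B$ is marked if and only if $f(\iota-\bar\iota)(A_\lambda)\subset B_\lambda$ for all $\lambda$.

\textup{(b)} If $P$ is an ideal in a marked algebra $Y$ and $f\colon P\to R$ is marked and nondegenerate, then its extension $f^\circ\colon Y\to\cM(R)$ is marked.
\end{lemma}

\begin{proof}
(a) Let $N$ be the ideal of $qA\otimes D_\lambda$ generated by $(\iota-\bar\iota)(A_\lambda)$. It is also an ideal of $QA\otimes D_\lambda$. Modulo $N$, the sets $\iota(A_\lambda)$ and $\bar\iota(A_\lambda)$ coincide. Their common image is therefore stable under multiplication by both copies of $A\otimes D_\lambda$, and so is an ideal. Hence $(QA)_\lambda=N+\iota(A_\lambda)$. Intersecting with the kernel of the map onto $A\otimes D_\lambda$ gives $(qA)_\lambda=N$.

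(b) For $y\in Y_\lambda$, $z\in P\otimes D_\lambda$ and $r\in R\otimes D_\lambda$ we have $yz\in P_\lambda$, so $f^\circ(y)f(z)r=f(yz)r\in R_\lambda$. The elements $f(z)r$ span a dense subspace.
\end{proof}

\subsection{Stable homotopy}

The letters $V,W$ denote nonzero separable Hilbert spaces with a unitary representation of $G$. We put $\cK_VA=\cK(V)\otimes A$. For $V=L^2G$ we write $\cK_GA$, and for $V=\cH=\ell^2\Nz\otimes L^2G$ we write $\Kz A=\Kz\otimes A$. An equivariant isometry $V\to W$ induces a \emph{corner embedding} $\cK_VA\to\cK_WA$. A functor is \emph{stable} if it inverts all corner embeddings.

Let $\Ho$ be the category with the objects above and with the sets of \emph{arrows}
\[
\Ho(A,B)=[\Kz A,\Kz B].
\]
A morphism $f$ defines the arrow $[\id_\Kz\otimes f]$, which we again call $f$. The next two lemmas are standard (compare \cite{Cu87,Me}). We include the proofs so that one can see that they respect markings.

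\begin{lemma}\label{stable}
\textup{(a)} Corner embeddings are invertible in $\Ho$, and those of an object $\Kz A$ are homotopy equivalences. In particular the diagram $A\to\cK_{\Cz\oplus V}A\leftarrow\cK_VA$ gives a natural isomorphism $A\cong\cK_VA$ in $\Ho$. For $V=\cH$ we call it $e_A$.

\textup{(b)} The arrow $A\to B$ represented by $\gamma\colon\Kz A\to\Kz B$ equals $e_B^{-1}\gamma e_A$. Every homotopy invariant stable functor factors uniquely through $\Ho$.

\textup{(c)} Block sum makes each $\Ho(A,B)$ an abelian monoid. Composition is biadditive and $A\oplus B$ is a biproduct. On $qA$ we have $\id+\tau=0$, so $\Ho(qA,B)$ is a group.

\textup{(d)} The morphism $(\id\star0,0\star\id)\colon QA\to A\oplus A$ is invertible in $\Ho$.

\textup{(e)} If $G$ is trivial, then $\Ho(A,B)\cong[A,\Kz B]$ by restriction to a corner.
\end{lemma}

\begin{proof}
(a) By Fell's absorption principle, $V\otimes\cH\cong\cH$. Any two equivariant isometries $a,b$ of $\cH$ are joined by a strongly continuous path of such isometries. Indeed, take isometries $s_1,s_2$ of $\ell^2\Nz$ with orthogonal ranges, join each of them to $1$, and use $(\cos t)s_1a+(\sin t)s_2b$. So a corner embedding tensored with $\Kz$ is homotopic to an isomorphism.

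(b) The diagram in (a) for the object $\Kz A$ gives a homotopy equivalence $z_A\colon\Kz A\to\Kz\Kz A$, and $(\id\otimes\gamma)z_A=z_B\gamma$ up to homotopy. All maps that define $z_A$ and $e_A$ come from isometries between copies of $\cH$. Hence both are the class of $\Ad u\otimes\id_A$, for any equivariant unitary $u\colon\cH\to\cH\otimes\cH$. This proves the formula. The factorization of a functor $F$ is defined, and forced, by applying $F$ to each term of the formula.

(c) The sum of $x$ and $y$ is $(x,y)\colon A\to B\oplus B$ followed by $B\oplus B\to M_2B\cong B$. The monoid laws follow by rotation. Precomposition is clearly additive. Postcomposition is additive for morphisms by naturality, and hence for all arrows by (b). The product $A\oplus B$ is then a biproduct. If $r_t$ is the rotation by $t\in[0,\pi/2]$, then $q(\iota\oplus\bar\iota,\Ad r_t(\bar\iota\oplus\iota))$ joins $\id\oplus\tau$ to $0$.

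(d) An inverse is $(x,y)\mapsto\iota(x)\oplus\bar\iota(y)\in M_2(QA)$. In each of the two compositions, rotate the second copy of $A$ into the upper corner.

(e) Let $c_A\colon A\to\Kz A$ be a corner embedding. Since $\id\otimes c_A$ and $c_{\Kz A}$ are homotopic, $f\mapsto c_{\Kz B}^{-1}(\id\otimes f)$ is inverse to $\gamma\mapsto\gamma c_A$.
\end{proof}

Put $A'=\Kz A$. When $G$ is trivial we also allow the convention $A'=A$, used for all $A$. Everything below holds with either convention.

\begin{lemma}\label{mu}
The morphism $\mu=q(\id\otimes\iota,\id\otimes\bar\iota)\colon q(\cK_GA')\to\cK_G\,qA'$ is invertible in $\Ho$. There is also a morphism $\theta\colon qA'\to\Kz\,qA'$ that is invertible in $\Ho$.
\end{lemma}

\begin{proof}
If $G$ is trivial, $\mu$ is the identity and we take a corner embedding for $\theta$. Otherwise $A'=\Kz A$. The same formula defines $\mu_V\colon q(\cK_VA')\to\cK_V\,qA'$ for all $V$, and these maps commute with corner embeddings. Corner embeddings induce isomorphisms in $\Ho$ on both sides, by Lemma \ref{stable}(a) and because $q$ preserves homotopies. As $\mu_\Cz=\id$, the map $\mu_{\Cz\oplus V}$ is invertible, and hence so is $\mu_V$. For $\theta$ take $\mu_\cH$, identifying $A'$ with $\Kz A'$.
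\end{proof}

\subsection{Lifting a symmetry}

We use the following form of \cite[Lemma 1.4]{Ka}. An invariant ideal $J$ in a separable $G$-C*-algebra $E$ has an increasing approximate unit $(v_m)_{m\in\Nz}$ of positive contractions such that $[v_m,y]\to0$ for all $y\in E$, and $gv_m-v_m\to0$ uniformly for $g$ in compact sets. As for any approximate unit,
\begin{equation}\label{quot}
\|(1-v_m)y(1-v_m)\|\to\|y+J\|,
\end{equation}
uniformly for $y$ in compact subsets of $E$.

Let $A$ and $E$ be separable $G$-C*-algebras, $J\subset E$ an invariant ideal and $f\colon qA\to E$ an equivariant homomorphism. Let $w\in\cM(E)$ be an invariant self-adjoint unitary such that
\begin{equation}\label{flip}
wf(z)w\equiv f(\tau z)\pmod J,\qquad z\in qA.
\end{equation}
Let $R$ be the hereditary subalgebra of $E$ generated by $f(qA)$, and let $f^\circ\colon QA\to\cM(R)$ extend $f$. We indicate images modulo $J$ by a bar. By \eqref{flip}, $w$ defines a multiplier of $\bar R$, and $w\bar f^\circ(x)w=\bar f^\circ(\tau x)$ for $x\in QA$.

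\begin{proposition}\label{lift}
There is a self-adjoint $S\in\cM(R)$ such that
\begin{enumerate}
\item[(i)] the image of $S$ in $\cM(\bar R)$ is $w$;
\item[(ii)] $[S,f^\circ(x)]\in R$ for all $x\in QA$;
\item[(iii)] $g\mapsto gS-S$ is a norm continuous function from $G$ to $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(x_k)$ be dense in $QA$, and let $C_n$ be increasing compact sets whose interiors cover $G$. Choose an approximate unit $0=u_0\le u_1\le\cdots$ of $qA$ such that $\|[u_n,x_k]\|\le2^{-n}$ for $k\le n$ and $\|gu_n-u_n\|\le2^{-n}$ for $g\in C_n$. We can arrange $\tau u_n=u_n$ by averaging over $\tau$ before passing to a subsequence. Put $d_n=(u_{n+1}-u_n)^{1/2}$. Then $w$ commutes with $\bar f(gd_n)$ for all $g$.

Fix $d=d_n$ and consider, with $v_m\in J$ as above,
\[
T=f(d)(1-v_m)w(1-v_m)f(d)\in R.
\]
As $m\to\infty$, the factors $1-v_m$ become invariant and can be moved past elements of $E$. So \eqref{quot} gives
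\begin{align*}
\|Tf^\circ(x)-f^\circ(\tau x)T\|&\to\|\bar f(d)w\bar f(dx)-\bar f(\tau(x)d)w\bar f(d)\|
=\|\bar f([d^2,x])\|,\\
\|gT-T\|&\to\|\bar f(gd)w\bar f(gd)-\bar f(d)w\bar f(d)\|
=\|\bar f(g(d^2)-d^2)\|,
\end{align*}
the latter uniformly on $C_n$. For $x=x_k$ with $k\le n$, and for $g\in C_n$, the limits are at most $\frac32\,2^{-n}$. Let $T_n$ be $T$ for an $m$ so large that the left hand sides are then at most $2^{1-n}$.

We have $0\le T_n+f(d_n^2)\le2f(d_n^2)$, and $\sum f(d_n^2)$ converges strictly to $1$ in $\cM(R)$. Hence $S=\sum T_n$ converges strictly. Its image in $\cM(\bar R)$ is $\sum w\bar f(d_n^2)=w$, which is (i). By the first estimate, $Sf^\circ(x_k)-f^\circ(\tau x_k)S$ is a norm convergent sum of elements of $R$. This gives (ii), since $x_k-\tau x_k\in qA$. By the second estimate, $\sum(gT_n-T_n)$ converges in norm, locally uniformly in $g$. This gives (iii).
\end{proof}

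\section{The product in $KK$}\label{sprod}

\begin{definition}
For objects $A,B$ let $KK(A,B)=\Ho(qA',B)$.
\end{definition}

For $G$ trivial, $\Lambda$ empty and $A'=A$, this is Cuntz's group $[qA,\cK\otimes B]$ by Lemma \ref{stable}(e). The other theories are identified in Sections \ref{sX}--\ref{sG}.

\subsection{Split exactness}

A \emph{split extension} is an exact sequence
\[
0\longrightarrow J\stackrel{j}{\longrightarrow}E\stackrel{p}{\longrightarrow}B\longrightarrow0
\]
of morphisms, in which $J$ is marked as a subalgebra of $E$, together with a morphism $s$ such that $ps=\id$. A functor $F$ into an additive category is \emph{split exact} if $(F(j),F(s))\colon F(J)\oplus F(B)\to F(E)$ is always invertible.

\begin{lemma}\label{diff}
Let $A$ be separable. If two morphisms $f_0,f_1\colon qA'\to E$ agree modulo an invariant ideal $J$, then $f_0-f_1$ lies in the image of $\Ho(qA',J)\to\Ho(qA',E)$.
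\end{lemma}

\begin{proof}
Replacing $E$ by the subalgebra generated by the two images, and $J$ by its intersection with this subalgebra, we may assume that $E$ is separable. The arrow $f_0-f_1$ is given by $f=f_0\oplus f_1\tau\colon qA'\to M_2E$. Condition \eqref{flip} holds for $f$, the ideal $M_2J$ and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Take $R$ and $S$ as in Proposition \ref{lift}, and put
\[
\phi=\id\otimes f^\circ\iota,\quad\psi=\id\otimes f^\circ\bar\iota\ \colon\ \cK_GA'\to\cM(\cK_GR).
\]
These maps are equivariant and agree modulo $\cK_GR$. They are marked, by Lemma \ref{mark}(b) applied to $\id\otimes f$.

Define $S'$ on $L^2(G,R)$ by $(S'\xi)(g)=(gS)\xi(g)$; for trivial $G$ this is just $S$. Then $S'$ is an invariant self-adjoint multiplier of $\cK_GR$. By (i), its image in $\cM(\cK_G\bar R)$ is $1\otimes w$. By (iii), $S'-1\otimes S$ is multiplication by a function in $C_b(G,R)$. Since $C_0(G)\cK(L^2G)$ is dense in $\cK(L^2G)$, this difference multiplies $\cK(L^2G)\otimes\cM(R)$ into $\cK_GR$ from either side. So by (ii), $S'$ commutes with the image of $\psi$ modulo $\cK_GR$. We therefore have a homotopy of morphisms
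\[
h_t=q\bigl(\phi,\ \Ad(e^{\pi itS'/2})\psi\bigr)\colon q(\cK_GA')\to\cK_GR\subset\cK_GM_2E,\qquad t\in[0,1].
\]
It starts at $h_0=(\id\otimes f)\mu$. In $\cM(\cK_G\bar R)$ the unitary $e^{\pi iS'/2}$ becomes $i(1\otimes w)$, which conjugates $\psi$ to $\phi$. Hence $h_1$ takes values in $\cK_GM_2J$. As $\mu$ is invertible in $\Ho$, the arrow $\id\otimes f$ factors through $\cK_GM_2J$. Now remove $\cK_G$ and $M_2$ by Lemma \ref{stable}(a).
\end{proof}

\begin{proposition}\label{split}
For separable $A$, the functor $KK(A,\cdot)$ is split exact.
\end{proposition}

\begin{proof}
Put $P=qA'$ and consider a split extension as above. Let $x\in\Ho(P,E)$ be represented by $\gamma\colon\Kz P\to\Kz E$. The morphisms $\gamma\theta$ and $(\id\otimes sp)\gamma\theta$ agree modulo $\Kz J$. By Lemma \ref{stable}(b), their difference in $\Ho$ is $e_E(x-spx)e_P^{-1}\theta$. Since $\theta$ is invertible, Lemma \ref{diff} shows that $x-spx$ comes from $\Ho(P,J)$. Thus
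\begin{equation}\label{onto}
\Ho(P,E)=j\Ho(P,J)+s\Ho(P,B).
\end{equation}

If $jx+sy=0$, then applying $p$ gives $y=0$. It remains to show that $jx=0$ implies $x=0$. The mapping cone
\[
Z=\{z\in C([0,1],E):z(0)\in J,\ z(1)=0\}
\]
lies in a split extension
\[
0\to C_0([0,1),J)\to Z\to C_0((0,1),B)\to0,
\]
with $p$ and $s$ applied pointwise. A null-homotopy of $jx$ is an arrow $y\in\Ho(P,Z)$ with $\ev_0y=x$. Decompose $y$ by \eqref{onto} for this extension. The first summand vanishes, because the ideal is contractible. The second is annihilated by $\ev_0$. Hence $x=0$.
\end{proof}

\subsection{The product and its associativity}

Let $\rho_B\in\Ho(qB',B)$ be $\pi_{B'}$ followed by the isomorphism $B'\cong B$. It is natural for morphisms. The following observation is due to Cuntz \cite{Cu87}.

\begin{lemma}\label{rho}
Every homotopy invariant, stable and split exact functor $F$ inverts $\rho_B$.
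\end{lemma}

\begin{proof}
Use the splitting $\bar\iota$ of $0\to qB'\to QB'\to B'\to0$ and Lemma \ref{stable}(d). They give isomorphisms
\[
F(qB')\oplus F(B')\to F(QB')\to F(B')\oplus F(B').
\]
The composition is a triangular matrix with diagonal entries $F(\pi_{B'})$ and $\id$. So $F(\pi_{B'})$ is invertible.
\end{proof}

For an arrow $f\in\Ho(A,B)$ put $[f]=f\rho_A\in KK(A,B)$.

\begin{theorem}\label{product}
Let $A$ be separable. Each $x\in KK(A,B)$ has a unique lift $\tilde x\in\Ho(qA',qB')$ with $\rho_B\tilde x=x$. The product
\[
KK(A,B)\times KK(B,C)\to KK(A,C),\qquad(x,y)\mapsto y\cdot x=y\tilde x,
\]
is bilinear. If $B$ is separable too, then $(z\cdot y)\cdot x=z\cdot(y\cdot x)$ for all $z\in KK(C,D)$. Moreover $[f]\cdot x=fx$ for every arrow $f\colon B\to C$, and $y\cdot[f]=y\,q(f')$ for every morphism $f\colon A\to B$. In particular the product extends composition, and $[\id]$ is a unit.
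\end{theorem}

\begin{proof}
By Proposition \ref{split}, Lemma \ref{rho} applies to $F=\Ho(qA',\cdot)$. So $x\mapsto\tilde x$ is a well defined isomorphism of groups, and the product is bilinear. Since $\rho_C\tilde y\tilde x=y\tilde x$, the lift of $y\cdot x$ is $\tilde y\tilde x$. Hence both triple products equal $z\tilde y\tilde x$. Finally $[f]\cdot x=f\rho_B\tilde x=fx$, and for a morphism $f$ the lift of $[f]$ is $q(f')$ by naturality of $\rho$.
\end{proof}

\begin{remark}\label{compare}
(a) Forgetting the markings preserves lifts, and hence products.

(b) Let $G$ be trivial and $A'=A$. The product of \cite{Cu87,CG} is, up to stabilization, $y\,q(x)\varphi_A$, where $\pi_{qA}\varphi_A=\id$ in $\Ho$. Since $\pi_Bq(x)\varphi_A=x\pi_{qA}\varphi_A=x$, the arrow $q(x)\varphi_A$ is our $\tilde x$. So the two products agree. Conversely, $\Ho(qA,\cdot)$ and $\Ho(q^2A,\cdot)$ both invert $\pi_{qA}$. We thus recover the fact that $\pi_{qA}\colon q^2A\to qA$ is invertible in $\Ho$.
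\end{remark}

\section{The ideal related case}\label{sX}

An action of a topological space $X$ on $A$ is an order preserving map $U\mapsto A(U)$ from open sets to ideals. In \cite{CG}, $KK(X;A,B)$ is the group of homotopy classes of those homomorphisms $f\colon qA\to\cK\otimes B$ which satisfy $f(qx)\in\cK\otimes B(U)$ for all $U$ and all $x\in A(U)$.

Take $G$ trivial and $A'=A$. Let $\Lambda$ be the set of open subsets of $X$, and let $D_U=\Cz$. An action of $X$ is then a marking, and the morphisms are the $X$-equivariant homomorphisms. By Lemmas \ref{mark}(a) and \ref{stable}(e), $KK(X;A,B)$ is the group of Section \ref{sprod}. Theorem \ref{product} gives the following.

\begin{corollary}\label{corX}
For separable $A$ there is a bilinear and associative product $KK(X;A,B)\times KK(X;B,C)\to KK(X;A,C)$ extending the composition of $X$-equivariant homomorphisms.
\end{corollary}

\section{The nuclear case}\label{snuc}

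We recall the definitions from \cite{CG}. A linear map $\ell\colon A\to B$ is \emph{nuclear} if $\ell\otimes\id\colon A\otimes_{\mathrm{alg}}D\to B\otimes D$ is bounded for the minimal norm on its domain, uniformly in $D$. It suffices to consider separable $D$, since each tensor involves only a separable subalgebra of $D$. A homomorphism $f\colon qA\to B$ is \emph{$q$-nuclear} if $x\mapsto f(qx)$ is nuclear. The group $KK^{nuc}(A,B)$ consists of the $q$-nuclear homomorphisms $qA\to\cK\otimes B$ modulo $q$-nuclear homotopy.

Take $G$ trivial and $A'=A$, and let the $D_\lambda$ represent all isomorphism classes of separable C*-algebras. Let $A^{\max}$ be $A$ with the zero marking. Let $A^{\min}$ be $A$ marked by the kernels of $A\otimes D_\lambda\to A\otimes_{\min}D_\lambda$.

\begin{proposition}\label{nuc}
For all C*-algebras $A$ and $B$,
\begin{gather*}
KK(A^{\min},B^{\max})=KK^{nuc}(A,B),\\
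KK(A^{\min},B^{\min})=KK(A^{\max},B^{\max})=KK(A,B).
\end{gather*}
\end{proposition}

\begin{proof}
Let $f\colon qA\to B$ be a homomorphism and $\ell(x)=f(qx)$. The map $\ell\otimes\id_{D_\lambda}$ has norm at most $2$ between the maximal tensor products, and also between the minimal ones. Indeed, it is a difference of two homomorphisms followed by a third, and the inclusion of the ideal $qA$ in $QA$ is isometric for both tensor norms. So $\ell\otimes\id$ maps $A^{\min}_\lambda$ into $B^{\min}_\lambda$. It annihilates $A^{\min}_\lambda$ exactly when it factors through a bounded map $A\otimes_{\min}D_\lambda\to B\otimes D_\lambda$, and that map then has norm at most $2$.

By Lemma \ref{mark}(a), $f$ is therefore always a morphism $q(A^{\min})\to B^{\min}$ and $q(A^{\max})\to B^{\max}$. It is a morphism $q(A^{\min})\to B^{\max}$ exactly when it is $q$-nuclear. Both markings commute with tensoring by nuclear algebras, so we can apply this to $\cK\otimes B$ and $C[0,1]\otimes\cK\otimes B$. Now use Lemma \ref{stable}(e).
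\end{proof}

\begin{corollary}\label{cornuc}
For separable $A$ there are bilinear products
\begin{align*}
KK^{nuc}(A,B)\times KK(B,C)&\to KK^{nuc}(A,C),\\
KK(A,B)\times KK^{nuc}(B,C)&\to KK^{nuc}(A,C),
\end{align*}
compatible with the product in $KK$. If $B$ is separable too, the associative law holds in $KK^{nuc}(A,D)$ for every triple product with a nuclear factor.
\end{corollary}

\begin{proof}
Give the source of the nuclear factor, and all algebras before it, the marking $\min$. Give the remaining algebras the marking $\max$. Then apply Proposition \ref{nuc}, Theorem \ref{product} and Remark \ref{compare}(a).
\end{proof}

The forgetful map $KK^{nuc}\to KK$ is multiplication, on either side, by the class of an identity map $B^{\max}\to B^{\min}$. So when several factors are nuclear, associativity shows that it does not matter which of them is treated as the nuclear one.

\section{The equivariant case}\label{sG}

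Take $\Lambda$ empty and $A'=\Kz A$. The group of Section \ref{sprod} is then
\[
KK^G(A,B)=[\Kz\otimes q(\Kz\otimes A),\ \Kz\otimes B],
\]
which is the definition used in \cite{Me,CG} for separable $A$. Theorem \ref{product} gives the following.

\begin{corollary}\label{corG}
There is a bilinear and associative product $KK^G(A,B)\times KK^G(B,C)\to KK^G(A,C)$ extending the composition of equivariant homomorphisms.
\end{corollary}

\begin{remark}\label{sigma}
In \cite{CG} the group is only called $\sigma$-compact, but the arguments use that $\Kz$ is separable, which means that $G$ is second countable. Nothing is lost by assuming this. For any other $\sigma$-compact group, the displayed definition gives $0$ for all separable $A$ and $B$. The product is then trivial, and the universal property cannot hold.

To see this, recall the Kakutani--Kodaira theorem: a countable intersection of neighbourhoods of $1$ in $G$ contains a compact normal subgroup $N$ with $G/N$ second countable. Choose $N$ acting trivially on $B$. Then $\Kz B$ has a faithful covariant representation on $\cH\otimes L$, with $L$ separable and fixed by $N$. Its $N$-fixed vectors form a separable space. A nonzero equivariant homomorphism $\Kz\,q(\Kz A)\to\Kz B$ would give an invariant subspace $\cH\otimes L_1$, where $L_1$ carries a nonzero representation of $q(\Kz A)$, and hence one of $\Kz A$. As $\cH$ is not separable, neither is $L_1$. By Fell absorption, the $N$-fixed vectors in $\cH\otimes L_1$ then form a nonseparable space, a contradiction.
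\end{remark}

\section{Universality and the usual definitions}

\subsection{The universal property}

Let $\mathcal C$ be a full subcategory of the separable objects that is closed under $\oplus$, $\cK_V$, $C[0,1]\otimes\cdot$, $Q$ and $q$. Examples are the separable $G$-C*-algebras and the separable C*-algebras with an action of $X$. In the latter case the split extensions are the equivariantly split ones with $J(U)=J\cap E(U)$. By Lemma \ref{stable}(a), a homotopy invariant functor is stable exactly when $F(\Kz A)\cong F(A)$ naturally.

\begin{theorem}\label{universal}
The groups $KK(A,B)$ for $A,B\in\mathcal C$ form an additive category, and $f\mapsto[f]$ is a homotopy invariant, stable and split exact functor into it. Every functor $F$ with these three properties from $\mathcal C$ to an additive category factors through it by a unique additive functor. In particular this holds for $KK$, $KK(X;\cdot,\cdot)$ and $KK^G$.
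\end{theorem}

\begin{proof}
By Theorem \ref{product} we have a category, and $f\mapsto[f]$ is an additive functor on the arrows of $\Ho$. This gives biproducts, homotopy invariance and stability. Split exactness follows from Proposition \ref{split} and the Yoneda lemma.

Extend $F$ to the arrows of $\Ho$ by Lemma \ref{stable}(b). The extension is additive, because $F$ preserves direct sums. By Lemma \ref{rho} we can define
\[
\hat F(x)=F(x)F(\rho_A)^{-1},\qquad x\in KK(A,B)=\Ho(qA',B).
\]
Then $\hat F$ is additive and $\hat F([f])=F(f)$. From $F(\tilde x)=F(\rho_B)^{-1}F(x)$ we get $\hat F(y\cdot x)=\hat F(y)\hat F(x)$.

For uniqueness, note that the lift of $[\rho_A]=\rho_A\rho_{qA'}$ is $\rho_{qA'}$. Hence $x\cdot[\rho_A]=[x]$. By Lemma \ref{stable}(b), any factorization of $F$ sends $[\rho_A]$ to $F(\rho_A)$ and $[x]$ to $F(x)$. It must therefore be $\hat F$.
\end{proof}

Applied to all separable marked algebras of Section \ref{snuc}, the theorem also characterizes $KK^{nuc}(A,B)$: it is the group of morphisms from $A^{\min}$ to $B^{\max}$ in the universal category.

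\subsection{Comparison with Kasparov modules}

Our groups are those of \cite{CG}, so their comparison with the groups defined by Kasparov modules is unchanged. It was not used above. Kasparov's $KK$ and $KK^G$ have the universal property of Theorem \ref{universal} by \cite{HiC,Th}. Hence, on separable algebras, they agree with ours as categories, product included.

For the other two theories, let $R$ be the hereditary subalgebra generated by the image of $f\colon qA\to B$. By Lemma \ref{mark}(b), $f$ is marked if and only if both maps $f^\circ\iota,f^\circ\bar\iota\colon A\to\cM(R)$ are marked. In Section \ref{sX} this says that they are weakly $X$-equivariant. In Section \ref{snuc} it says that they are weakly nuclear, since $R\otimes D\to B\otimes D$ is injective for hereditary $R$. These are the conditions imposed on Kasparov modules in \cite{Ki,Sk88}. One passes between such pairs and modules as in \cite{Cu83} and \cite[Section 7.3]{CG}.

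\end{document}
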